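\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks,bookmarksnumbered=true]{hyperref}
\biboptions{numbers,sort&compress}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\si}{si}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\begin{frontmatter}

\title{Excluding a line from orientable matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a simple orientable matroid of rank $r$ with no
$U_{2,\ell+2}$-minor has $O(r^2+\ell r)$ elements, where the implied
constant is absolute. This order of magnitude is attained for all
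$\ell,r\geq 2$, so Kung's extremal problem is solved for orientable
matroids up to a constant factor. The proof starts from an estimate
for long lines: if each subset of a simple orientable matroid $M$ has
size at most $d$ times its rank, then the sum of $|L|(|L|-1)$ over the
long lines of $M$ is at most $9(d-1)|E(M)|$.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:introduction}

Kung \cite{Kun93} posed the problem of finding, for a given class of
matroids, the maximum size of a simple member of rank $r$. For
$\ell\geq 2$ he showed that excluding $U_{2,\ell+2}$ as a minor bounds
this size by $(\ell^r-1)/(\ell-1)$. Much more is true in
characteristic zero. Geelen, Nelson, and Walsh \cite{GNW24} proved
that the maximum is $(\ell-1)\binom r2+r$ for complex-representable
matroids of large rank, and is at most $2\binom r2+f(\ell)r$ for
real-representable matroids, for some function $f$. Dadush,
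Eisenbrand, Pinchasi, Rothvoss, and Singer \cite{DEPRS25} obtained the
bound $O(\ell r^4)$ for complex-representable matroids in all ranks,
and Kroeker and Lund \cite{KL26} improved it to the sharp value
$(\ell-1)\binom r2+r$. Boretsky and Walsh \cite{BW26} showed that the
maximum for positroids is $\ell(r-1)+1$, and Chen and Li \cite{CL26}
extended this to gammoids.

Orientable matroids are the matroids of arrangements of
pseudohyperplanes. They form a minor-closed class that contains all
real-representable matroids, as well as many matroids with no
representation over any field. The methods of \cite{DEPRS25,KL26}
work with coordinates and do not apply to this class. Finite
projective planes are not orientable, so the growth rate theorem
\cite{GKW09} gives a bound of the form $c(\ell)r^2$. Incidence bounds
for pseudolines give one of the form $c^r\ell$; see
Lemma~\ref{lem:bounded-rank}. We know of no earlier bound for
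orientable matroids that is polynomial in both parameters. Here we
determine the order of the extremal function.

\begin{thm}\label{thm:main}
There is an absolute constant $K$ such that, for all integers
$\ell,r\geq 1$, every simple orientable matroid $M$ of rank $r$ with
no $U_{2,\ell+2}$-minor satisfies
\begin{equation}\label{eq:main-bound}
  |E(M)|\leq K(r^2+\ell r).
\end{equation}
\end{thm}

In topological terms, the theorem reads as follows.

\begin{cor}\label{cor:arrangements}
Let $r\geq 3$. In every arrangement of $n$ distinct pseudohyperplanes
in $\R\mathrm P^{r-1}$ with no common point, some one-dimensional
intersection of members contains at least $n/(Kr)-r$ vertices.
\end{cor}

For $\ell,r\geq 2$, neither term of \eqref{eq:main-bound} can be
reduced by more than a constant factor. The graphic matroid
$M(K_{r+1})$ has $\binom{r+1}{2}$ elements, and a parallel connection
of $r-1$ copies of $U_{2,\ell+1}$ has $\ell(r-1)+1$ elements
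\cite{BW26}. Both are real-representable and have no
$U_{2,\ell+2}$-minor, so the maximum is at least $(r^2+\ell r)/4$. We
do not determine the exact maximum, and our value of $K$ is very
large.

We follow the strategy of Chen and Li \cite{CL26}. In a densest minor,
many elements are lost whenever one element is contracted. Summing
these losses gives a lower bound for a weighted count of the
\emph{long lines}, that is, of the lines with at least three elements.
For gammoids this contradicts an upper bound for the same count. For
orientable matroids the two bounds differ only by a constant factor,
and we draw a structural conclusion from their near equality. Let
$\cL(N)$ denote the set of long lines of $N$, and call a pair of
distinct elements \emph{long} if it lies on one of them.

\begin{prop}\label{prop:long-lines}
Let $N$ be a nonempty simple orientable matroid, and suppose that
$|X|\leq d\,r_N(X)$ for all $X\subseteq E(N)$. Then
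\begin{equation}\label{eq:long-line-bound}
  \sum_{L\in\cL(N)}|L|(|L|-1)\leq 9(d-1)|E(N)|.
\end{equation}
If the left side is at least $d|E(N)|$, then some set of at most
$1000d$ elements contains at least $d^2/1000$ ordered long pairs.
\end{prop}

For complex vectors, inequalities of this type are proved by moving
the vectors into isotropic position \cite{Bar98,KL26}. We replace
that step by regarding the chirotope as a unit vector in an exterior
power. The inequality that we then use is known in physics as the
Pauli bound on a one-particle density matrix \cite{Col63}. The idea of
finding dense clusters among correlated vectors comes from Dvir,
Saraf, and Wigderson \cite{DSW14}.

Section~\ref{sec:preliminaries} fixes notation and treats matroids of
bounded rank. Section~\ref{sec:long-lines} contains the proof of
Proposition~\ref{prop:long-lines}, together with a fractional
Sylvester--Gallai theorem for orientable matroids.
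Section~\ref{sec:reservoirs} gives two constructions of minors, and
Section~\ref{sec:dense} studies sets with many long pairs.
Theorem~\ref{thm:main} and Corollary~\ref{cor:arrangements} are
deduced in Section~\ref{sec:main-proof}.

\section{Notation and background}\label{sec:preliminaries}

Matroids are finite. Undefined terms are as in Oxley \cite{Oxl11} and
in Bj\"orner, Las Vergnas, Sturmfels, White, and Ziegler
\cite{BLSWZ99}.

\subsection{Matroids}\label{subsec:matroids}

The rank function, closure operator, and simplification of a matroid
$N$ are denoted by $r_N$, $\cl_N$, and $\si(N)$. A \emph{triangle} is
a three-element circuit. In any matroid, a pair is \emph{long} if it
is contained in a triangle. For simple matroids this agrees with the
earlier definition, and the left side of \eqref{eq:long-line-bound}
is the number of ordered long pairs.

Any two elements of a triangle span the third. Hence, if $\{x,y,z\}$
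is a triangle of $N$ and $\{x,y\}$ is independent in $N/Z$, then
$\{x,y,z\}$ is a triangle of $N/Z$. When we simplify a matroid, we
retain a specified set that has no loops or parallel pairs. Long pairs
in that set remain long.

The lines through an element $e$ of a simple matroid $N$ correspond to
the parallel classes of $N/e$. This gives the contraction identity
\cite[Lemma~4.1]{CL26}
\begin{equation}\label{eq:loss}
  |E(N)|-|E(\si(N/e))|
  =1+\sum_{\substack{L\in\cL(N)\\e\in L}}(|L|-2).
\end{equation}

For $\lambda>0$, a set $S\subseteq E(N)$ is \emph{$\lambda$-sparse} if
$|X|\leq\lambda r_N(X)$ for all $X\subseteq S$. The next lemma is a
form of the contraction step in \cite{DSW14,KL26}.

\begin{lem}\label{lem:sparse-quotient}
For every $S\subseteq E(N)$ and $\lambda>0$, there is a flat $G$ with
$r_N(G)\leq |S|/\lambda$ such that $S\setminus G$ is $\lambda$-sparse
in $N/G$, and hence in $N$.
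\end{lem}

\begin{proof}
Choose a flat $G$ that maximizes $|S\cap G|-\lambda r_N(G)$. The
maximum is nonnegative, which gives the rank bound. For
$X\subseteq S\setminus G$, comparison with $\cl_N(G\cup X)$ gives
$|X|\leq\lambda r_{N/G}(X)$.
\end{proof}

A \emph{triple system} for a simple matroid $N$ is a set $\cT$ of
ordered triangles $(x,y,z)$ with two properties. The entries in any
two positions determine the triple, and every ordered long pair occurs
as $(x,y)$. Such a system always exists. Following \cite{BDWY11}, take
an idempotent Latin square $\circ$ on each long line, which is
possible for every order other than two, and use the triples
$(x,y,x\circ y)$ with $x\ne y$. Exchanging the first two positions of
a triple system gives another triple system.

We use two elementary counting facts.
\begin{itemize}
\item[(A1)] A graph with $v$ vertices and $m>0$ edges has a subgraph
of minimum degree at least $m/v$.
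\item[(A2)] Suppose that, in a bipartite graph with nonempty sides $A$
and $B$, each vertex of $A$ has at least $\beta|B|$ neighbours. Then
at least $\beta|B|/2$ vertices of $B$ have at least $\beta|A|/2$
neighbours.
\end{itemize}

\subsection{Oriented matroids}\label{subsec:oriented}

A matroid is \emph{orientable} if it underlies an oriented matroid. We
regard signed circuits and cocircuits as maps to $\{0,1,-1\}$. The
following facts are in \cite[Chapters~3, 5, and~7]{BLSWZ99}.
\begin{itemize}
\item[(O1)] An oriented matroid of rank $k\geq 1$ has a
\emph{chirotope}. This is an alternating map
$\chi:E^k\to\{0,1,-1\}$ that is nonzero precisely on the ordered
bases. For each independent $(k-1)$-tuple $I$, the map
$e\mapsto\chi(I,e)$ is a signed cocircuit.
\item[(O2)] For a signed circuit $C$ and a signed cocircuit $D$, the
products $C(e)D(e)$ either all vanish or take both signs.
\item[(O3)] Let $C_1,C_2$ be signed circuits with
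$C_1(e)=-C_2(e)\ne 0$ and $C_1(f)+C_2(f)\ne 0$. Then there is a signed
circuit $C$ with $C(e)=0$ and $C(f)\ne 0$, each of whose nonzero
entries agrees with $C_1$ or with $C_2$.
\item[(O4)] The signed circuits of a contraction are the nonzero
restrictions of signed circuits that have minimal support. Minors of
orientable matroids are orientable. So are truncations, which are
obtained by contracting lexicographic extensions in general position.
\item[(O5)] Simple orientable matroids of rank $k$ are the matroids of
arrangements of distinct pseudohyperplanes in $\R\mathrm P^{k-1}$ with
no common point. Flats of rank $j$ correspond to intersections of
codimension $j$.
\end{itemize}

Two parallel elements are \emph{positively parallel} if they have
opposite signs in the signed circuit that they form. By (O2), this
means that they have equal signs in each signed cocircuit containing
them. Thus the relation is transitive, and we can reorient any
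parallel class so that its members are positively parallel.

Let $N$ be oriented, and let $J=\{g_1,\ldots,g_k\}$ be an ordered
independent set. Let $Q$ be a set of nonloops of $N/J$ that are
pairwise positively parallel in $N/J$. For distinct $y,y'\in Q$, the
set $J\cup\{y,y'\}$ contains a unique circuit. This circuit has a
signing $C_{yy'}$ with $C_{yy'}(y)=-1$ and $C_{yy'}(y')=1$. Write
$y\sim y'$ if $y$ and $y'$ are parallel in $N$. Otherwise let $j$ be
the largest index with $C_{yy'}(g_j)\ne 0$, and write $y\prec y'$ if
$C_{yy'}(g_j)=-1$. Since $C_{y'y}=-C_{yy'}$, exactly one of
$y\prec y'$, $y\sim y'$, and $y'\prec y$ holds.

\begin{lem}\label{lem:order}
Let $y,y',y''\in Q$. Suppose that each of $(y,y')$ and $(y',y'')$ is
related by $\prec$ or by $\sim$, and that at least one is related by
$\prec$. Then $y\prec y''$.
\end{lem}

\begin{proof}
The preceding trichotomy shows that $y\ne y''$. Let $j$ be the largest
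index for which $g_j$ is in the support of $C_{yy'}$ or $C_{y'y''}$.
Neither signed circuit is positive at $g_j$. Apply (O3) with $e=y'$
and $f=g_j$. The resulting signed circuit is supported in
$\{g_1,\ldots,g_j,y,y''\}$ and is negative at $g_j$. Its support
contains both $y$ and $y''$, because $J\cup\{y\}$ and $J\cup\{y''\}$
are independent. It is therefore $C_{yy''}$.
\end{proof}

In particular, $\prec$ is a linear order on $Q$ when $N$ is simple.

\subsection{Bounded rank}\label{subsec:bounded-rank}

The Szemer\'edi--Trotter theorem holds for pseudolines
\cite{CEGSW90,Sze97}. In view of (O5), it can be stated as follows.

\begin{thm}\label{thm:ST}
There is a constant $K_1\geq 1$ such that, for every $j\geq 2$, a
simple orientable matroid with rank three and $n$ elements has at most
$K_1(n^2/j^3+n/j)$ lines of size at least $j$.
\end{thm}

Beck's argument \cite{Bec83} then gives a bound that is linear in
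$\ell$.

\begin{lem}\label{lem:bounded-rank}
There is a constant $K_0\geq 2$ such that every simple orientable
matroid $N$ of rank $k$ with no $U_{2,\ell+2}$-minor has at most
$K_0^k\ell$ elements.
\end{lem}

\begin{proof}
This is clear for $k\leq 2$. Let $k\geq 3$, put $n=|E(N)|$, and let
$D$ be the largest number of lines through an element. Every line has
at most $D$ elements, as we see by joining them to an element off the
line. Truncation to rank three preserves the lines, so
Theorem~\ref{thm:ST} applies to them.

Put $j_0=\lceil 32K_1\rceil$. Lines of size less than $j_0$ contain at
most $j_0nD$ ordered pairs. For $j=2^ij_0\leq D$, the lines with size
in $[j,2j)$ contain at most $4K_1(n^2/j+nj)$ ordered pairs. Summing
over $i\geq 0$ gives
\[
  n(n-1)\leq(j_0+8K_1)nD+n^2/4.
\]
Hence $n\leq K_0D$ for an absolute constant $K_0$. Some $\si(N/e)$ has
$D$ elements, and the result follows by induction on $k$.
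\end{proof}

\section{The long-line estimate}\label{sec:long-lines}

We first attach unit vectors to the elements of an orientable matroid.
These vectors need not represent the matroid, but they detect its
small circuits.

\begin{lem}\label{lem:vectors}
Let $N$ be a loopless orientable matroid on $E$. Let
$a:E\to[0,\infty)$ satisfy $\sum_{e\in X}a(e)\leq r_N(X)$ for all
$X\subseteq E$. Then there are real unit vectors $(v_e:e\in E)$ such
that
\begin{equation}\label{eq:pauli}
  \sum_{f\in E}a(f)\langle v_e,v_f\rangle^2\leq 1
  \qquad(e\in E),
\end{equation}
and such that every circuit $T$ of size two or three satisfies
\begin{equation}\label{eq:small-circuit}
  \sum_{\{e,f\}\in\binom T2}|\langle v_e,v_f\rangle|\geq 1.
\end{equation}
\end{lem}

\begin{proof}
We may assume that $k=r(N)\geq 1$. Fix a chirotope $\chi$ and a linear
order on $E$, and list all subsets of $E$ in this order. Take positive
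weights $(w_e:e\in E)$. Put $w^X=\prod_{e\in X}w_e$, and define
\[
  \Pi=\sum_Bw^B,\qquad p_e=\frac1\Pi\sum_{B\ni e}w^B,
\]
where $B$ ranges over the bases. Let $u_e$ be the vector, indexed by
the $(k-1)$-subsets $I$ of $E$, with
\[
  u_e(I)=\sqrt{w^I/\Pi}\;\chi(I,e).
\]
Then $w_e\|u_e\|^2=p_e>0$. Put $v_e=u_e/\|u_e\|$.

Let $(\mathbf b_e:e\in E)$ be the standard basis of $\R^E$, and let
$\mathbf b_X$ be the exterior product of the $\mathbf b_e$ with
$e\in X$. The vector
\[
  \psi=\sum_B\chi(B)\sqrt{w^B/\Pi}\;\mathbf b_B
\]
has norm one in $\bigwedge^k\R^E$. Since $\chi$ is alternating, every
$\xi\in\R^E$ satisfies
\[
  \langle\psi,\mathbf b_I\wedge\xi\rangle
  =\sum_e\xi_e\sqrt{w_e}\,u_e(I)
  =\sum_e\xi_e\sqrt{p_e}\,v_e(I).
\]
The map $\phi\mapsto\phi\wedge\xi$ has operator norm at most
$\|\xi\|$, as can be seen in an orthonormal basis containing a
multiple of $\xi$. Applying its adjoint to $\psi$ gives
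\[
  \Bigl\|\sum_e\xi_e\sqrt{p_e}\,v_e\Bigr\|\leq\|\xi\|.
\]
Thus the matrix with columns $\sqrt{p_e}\,v_e$ has operator norm at
most one, and so does its transpose. This proves \eqref{eq:pauli} with
$p$ in place of $a$.

Now let $C$ be a signed circuit whose support $T$ has size two or
three. For each $I$, by (O1) and (O2), the numbers $C(e)\chi(I,e)$
with $e\in T$ either all vanish or take both signs. In the second case
the sum of their pairwise products is $-1$. Let $\mu>0$ be the sum of
$w^I/\Pi$ over the sets $I$ in the second case. Then
\[
  \sum_{\{e,f\}\in\binom T2}C(e)C(f)\langle u_e,u_f\rangle=-\mu,
  \qquad \|u_e\|^2\leq\mu\quad(e\in T).
\]
These relations imply \eqref{eq:small-circuit}.

It remains to choose the weights. By Edmonds' description of the
independent set polytope \cite{Edm70}, $a$ is a convex combination of
incidence vectors of independent sets. Extending these sets to bases
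gives a convex combination $a'\geq a$ of incidence vectors of bases.
Write $w_e=\exp(t_e)$ and
\[
  h(t)=\log\Pi-\sum_ea'(e)t_e.
\]
Then $h\geq 0$, because $\sum_ea'(e)t_e\leq\max_B\sum_{e\in B}t_e$,
and the gradient of $h$ is $p-a'$. At a minimizer of
$h(t)+\varepsilon\|t\|^2$ we have
\[
  \|p-a'\|=2\varepsilon\|t\|\leq 2\sqrt{\varepsilon h(0)}.
\]
Let $\varepsilon$ tend to zero along a sequence for which all the unit
vectors $v_e$ converge. Their limits satisfy \eqref{eq:pauli} and
\eqref{eq:small-circuit}.
\end{proof}

We will mostly use the following combinatorial consequence.

\begin{lem}\label{lem:correlation}
Let $N$ be a loopless orientable matroid, and let $S_i$ be a
$\lambda_i$-sparse set for $i=1,2$. There is a symmetric relation on
$E(N)$, called \emph{correlation}, with the following properties.
\begin{enumerate}
\item[(i)] Every circuit of size two or three contains two distinct
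correlated elements.
\item[(ii)] Every element is correlated with at most $18\lambda_i$
elements of $S_i$.
\item[(iii)] Let $\Gamma\subseteq S_1\times S_2$ be a nonempty set of
correlated pairs. Then there are $x_0\in S_1$ and $A\subseteq S_1$
such that, with $B=\{y:(x_0,y)\in\Gamma\}$,
\[
  |A|\leq 648\lambda_1,\qquad |B|\leq 18\lambda_2,\qquad
  |\Gamma\cap(A\times B)|\geq\frac{|\Gamma|^2}{18|S_1||S_2|}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:vectors} with
$a=\mathbf 1_{S_1}/(2\lambda_1)+\mathbf 1_{S_2}/(2\lambda_2)$. Call
$e$ and $f$ correlated if $|\langle v_e,v_f\rangle|\geq 1/3$. Then (i)
follows from \eqref{eq:small-circuit}, and (ii) from \eqref{eq:pauli}.

For $x\in S_1$, put
\[
  A_x=\{x'\in S_1:|\langle v_x,v_{x'}\rangle|\geq 1/18\},
  \qquad B_x=\{y:(x,y)\in\Gamma\}.
\]
By \eqref{eq:pauli}, these sets satisfy the two size bounds in (iii).
Fix $y\in S_2$, and let $m$ be the size of
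$\Gamma_y=\{x:(x,y)\in\Gamma\}$. A suitably signed sum of the vectors
$v_x$ with $x\in\Gamma_y$ has inner product at least $m/3$ with $v_y$.
Taking its squared norm gives
\[
  \sum_{x,x'\in\Gamma_y}|\langle v_x,v_{x'}\rangle|\geq m^2/9.
\]
Hence at least $m^2/18$ pairs $(x,x')\in\Gamma_y^2$ have $x'\in A_x$.
Summing over $y$ and using the Cauchy--Schwarz inequality, we obtain
\[
  \sum_{x\in S_1}|\Gamma\cap(A_x\times B_x)|
  \geq\frac{|\Gamma|^2}{18|S_2|}.
\]
Take $x_0$ to give a largest term, and put $A=A_{x_0}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:long-lines}]
Put $n=|E(N)|$, and apply Lemma~\ref{lem:vectors} with $a=1/d$. By
\eqref{eq:small-circuit}, the mean of $\langle v_e,v_f\rangle^2$ over
the three pairs in a triangle is at least $1/9$. Averaging over
triangles shows that the same holds for the pairs on a long line.
Therefore
\[
  \frac19\sum_{L\in\cL(N)}|L|(|L|-1)
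  \leq\sum_{e\ne f}\langle v_e,v_f\rangle^2\leq(d-1)n.
\]

Suppose next that there are at least $dn$ ordered long pairs. A triple
system for $N$ then has at least $dn$ triples. Apply
Lemma~\ref{lem:correlation} with $S_1=S_2=E(N)$ and
$\lambda_1=\lambda_2=d$. Each triple has correlated entries in one of
three pairs of positions, and these entries determine the triple. So
the set $\Gamma$ of correlated ordered long pairs has size at least
$dn/3$. The sets given by part (iii) satisfy $|A\cup B|\leq 666d$, and
$A\times B$ contains at least $d^2/162$ long pairs.
\end{proof}

The next lemma shows that a set containing many triples has most of
them in a flat of small rank.

\begin{lem}\label{lem:small-flat}
Let $N$ be a simple orientable matroid with a triple system $\cT$. For
every $S\subseteq E(N)$ and $\lambda>0$, there is a flat $G$ with
$r_N(G)\leq|S|/\lambda$ such that at most $54\lambda|S\setminus G|$
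triples of $\cT$ are contained in $S$ but not in $G$.
\end{lem}

\begin{proof}
Take $G$ from Lemma~\ref{lem:sparse-quotient}, and apply
Lemma~\ref{lem:correlation} to $N/G$ with $S_1=S_2=S\setminus G$.
Consider a triple contained in $S$ but not in $G$. Its elements
outside $G$ form a dependent set of nonloops of $N/G$, so two of them
are correlated. There are at most $18\lambda|S\setminus G|$ ordered
correlated pairs in $S\setminus G$. Each occurs in at most one triple
for each of the three pairs of positions.
\end{proof}

As a by-product, the fractional Sylvester--Gallai theorem of Barak,
Dvir, Wigderson, and Yehudayoff \cite{BDWY11} extends to orientable
matroids.

\begin{cor}\label{cor:SG}
Let $N$ be a simple orientable matroid with $n$ elements, and let
$\delta>0$. If each element forms a long pair with at least $\delta n$
others, then $r(N)\leq 54/\delta$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:small-flat} with $S=E(N)$ and
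$0<\lambda<\delta n/54$. At least $\delta n|S\setminus G|$ triples
begin outside $G$. Thus $G=E(N)$ and $r(N)\leq n/\lambda$. Now let
$\lambda$ tend to $\delta n/54$.
\end{proof}

\section{Reservoirs}\label{sec:reservoirs}

From now on, fix $\ell$, $r$, and $M$ as in Theorem~\ref{thm:main},
and put
\begin{equation}\label{eq:density}
  d=\max\bigl\{|E(N)|/r(N):
    N\text{ is a nonempty simple minor of }M\bigr\}.
\end{equation}
The ground set of every simple minor of $M$ is then $d$-sparse. Our
aim is to prove that $d\leq K(\ell+r)$.

Let $N$ be a simple minor of $M$, let $X\subseteq E(N)$ be nonempty,
and let $0<\delta\leq 1$. We make three definitions.
\begin{itemize}
\item The set $X$ is \emph{$\delta$-dense} if $|X|\leq d/\delta$ and
$X$ contains at least $\delta d^2$ ordered long pairs.
\item The set $X$ is \emph{$\delta$-spread} if it is $\lambda$-sparse
for $\lambda=d/(\delta\,r_N(X))$.
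\item A \emph{$\delta$-reservoir} for $X$ is a nonempty independent
set $W$ of $N/X$ such that each element of $X$ forms a long pair with
at least $\delta|W|$ elements of $W$.
\end{itemize}
All three conditions become weaker as $\delta$ decreases. The last two
are inherited by nonempty subsets of $X$.

Our first construction spends a reservoir to create long pairs.

\begin{lem}\label{lem:densify}
Suppose that $d\geq 8/\delta^2$ and $\delta d\leq|X|\leq d/\delta$.
Let $W$ be a $\delta$-reservoir for $X$ with
$|W|\geq 8r_N(X)/\delta^3$. Then $N$ has a simple minor $N'$ with
$N'|X=N|X$ in which $X$ is $(\delta^4/16)$-dense and has a
$(\delta/2)$-reservoir of size at least $|W|/2$.
\end{lem}

\begin{proof}
We perform a sequence of steps. Each step uses one element of $W$,
preserves the restriction to $X$, and adds at least $\delta^2d/4$
elements to the closure of $X$. This closure never has more than
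$d\,r_N(X)$ elements. So the number of steps performed is always at
most
\[
  4r_N(X)/\delta^2\leq\delta|W|/2.
\]
The unused elements of $W$ will remain independent after contraction
of $X$, and their long pairs with $X$ will remain long. Each element
of $X$ therefore always forms long pairs with at least $\delta|W|/2$
unused elements.

Let $N'$ be the current simple minor. By averaging, some unused
$w\in W$ forms long pairs with all elements of a set $X_w\subseteq X$
of size
\[
  m\geq\delta|X|/2\geq\delta^2d/2\geq 4.
\]
If every element of $X_w$ forms long pairs with at least $m/4$ others
in $X_w$, then $X$ is $(\delta^4/16)$-dense. We stop, and the unused
elements form the required reservoir.

Otherwise there are $x\in X_w$ and a set $X'\subseteq X_w\setminus\{x\}$
with $|X'|\geq m/2$ such that no pair $\{x,x'\}$ with $x'\in X'$ is
long. Choose a triangle $\{x,w,z\}$. Let $R$ consist of $\cl_{N'}(X)$
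and the unused elements of $W$ other than $w$. Since
$w\notin\cl_{N'}(R)$, we have $z\notin\cl_{N'}(R)$. Hence
$(N'/z)|R=N'|R$, and long pairs in $R$ remain long in $N'/z$. Also,
$w$ is parallel to $x$ in $N'/z$.

For $x'\in X'$, choose a triangle $\{x',w,z'\}$ of $N'$. The pair
$\{x',w\}$ is independent in $N'/z$, so $\{x',x,z'\}$ is a triangle of
$N'/z$. The line of $N'$ through $x$ and $x'$ has only two elements.
Thus $z'$ is not parallel in $N'/z$ to an element of $\cl_{N'}(X)$.
Distinct choices of $x'$ give distinct lines through $x$, and hence
nonparallel elements $z'$. Simplify $N'/z$, retaining $R$. The closure
of $X$ has gained at least $m/2\geq\delta^2d/4$ elements, which
completes the step.
\end{proof}

The second construction merges parallel classes of a contraction
$N/G$ while keeping many of their elements distinct. It depends on the
order from Section~\ref{subsec:oriented}.

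\begin{lem}\label{lem:chain}
Let $G$ be a flat of $N$, and let $Y\subseteq E(N)\setminus G$ be
nonempty. Let $Y_1,\ldots,Y_t$ be the parallel classes of $(N/G)|Y$,
and suppose that $r_{N/G}(Y)=t$. Let $W$ be a $\delta$-reservoir for
$Y$ that is independent in $N/(G\cup Y)$. Assume that
$|Y|\geq 16t/\delta$ and $|W|\geq 16t/\delta$.

Then, for every integer $m\geq 1$, there are a simple minor $N'$ of
$N$ and a set $P\subseteq Y\cap E(N')$ such that
\begin{enumerate}
\item[(i)] $|P|\geq\delta^2|Y|/300$ and $r_{N'}(P)\leq r_N(G)+m$;
\item[(ii)] $P$ is $(|Y|/m+\max_i|Y_i|)$-sparse in $N'$;
\item[(iii)] $P$ has a $(\delta/2)$-reservoir in $N'$ of size at least
$|W|/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix an ordered basis $J$ of $G$. Orient $N$ so that the elements of
each $Y_i$ are positively parallel in $N/J$. Each $Y_i$ is then
linearly ordered by $\prec$.

For every long pair $(y,w)\in Y\times W$, choose a triangle
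$\{y,w,z(y,w)\}$. After reorienting all of $W$ if necessary, at least
half of these triangles give $y$ and $w$ opposite signs. Let $\Gamma$
be the set of the corresponding pairs, so that
$|\Gamma|\geq\delta|Y||W|/2$.

Put $q=\lceil 16/\delta\rceil$. Split each $Y_i$ into $q$ intervals
whose sizes differ by at most one, and call the nonempty intervals
\emph{blocks}. A block of $Y_i$ has size between $|Y_i|/(2q)$ and
$|Y_i|/q+1$. An element $w\in W$ \emph{straddles} a block $I$ of $Y_i$
if it has $\Gamma$-neighbours in $Y_i$ both before $I$ and after $I$.

Of the blocks of $Y_i$ that contain a $\Gamma$-neighbour of $w$, all
but at most two are straddled by $w$. Consequently,
\[
  \sum_{w\in W}\ \sum_{I\text{ straddled by }w}|I|
  \geq|\Gamma|-|W|\bigl(2|Y|/q+2t\bigr)\geq\delta|Y||W|/4.
\]
Repeatedly discard any $w$ for which the remaining blocks straddled by
$w$ have total size less than $\delta|Y|/8$, and any block straddled
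by fewer than $\delta|W|/8$ remaining elements. Altogether this
removes less than $\delta|Y||W|/4$ from the double sum. So some blocks
and some elements of $W$ remain.

Among these, greedily choose a sequence
\[
  w_0,I_1,w_1,I_2,\ldots,I_h,w_h
\]
in which the $w_j$ are distinct, the blocks come from distinct classes
$Y_i$, and both $w_{j-1}$ and $w_j$ straddle $I_j$. A next block is
available as long as the classes already used have total size less
than $\delta|Y|/8$. A next element of $W$ is available because
$\delta|W|/8>t$. We may therefore continue until the classes used have
total size at least $\delta|Y|/8$. Then $P=I_1\cup\cdots\cup I_h$
satisfies
\[
  |P|\geq\delta|Y|/(16q)\geq\delta^2|Y|/300.
\]

Divide $I_1,\ldots,I_h$ into consecutive \emph{runs}, ending a run as
soon as it has at least $|Y|/m$ elements. There are at most $m$ runs,
each with at most $|Y|/m+\max_i|Y_i|$ elements. Whenever $I_j$ and
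$I_{j+1}$ are in the same run, choose two $\Gamma$-neighbours $y_j^+$
and $y_{j+1}^-$ of $w_j$. We take $y_j^+$ after $I_j$ in its class,
and $y_{j+1}^-$ before $I_{j+1}$ in its class. Let $Z$ consist of all
the elements $z(y_j^+,w_j)$ and $z(y_{j+1}^-,w_j)$.

Let $V$ consist of $W$ and one representative of each $Y_i$. Then $V$
is independent in $N/G$. Each member of $Z$ forms a triangle of $N/G$
with two members of $V$, and we view it as an edge between them. The
resulting graph on $V$ has one path for each run, and its other
components are isolated vertices. Suppose that $R\subseteq V$ contains
exactly one vertex from each component. Then $Z\cup R$ spans $V$ in
$N/G$ and has at most $|V|$ elements. It is therefore independent in
$N/G$.

This has three consequences. First, $Z$ is independent in
$N/(G\cup Y_i)$ for every $i$. By (O4), the oriented matroids $N$ and
$N/Z$ agree on $G\cup Y_i$, so they give the same order on $Y_i$.
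Second, the runs lie in distinct parallel classes of $N/(G\cup Z)$,
and these classes are independent. Third, the set $W'$ of isolated
vertices in $W$ is independent in $N/(G\cup Z\cup Y)$.

By (O4) and the definition of $\Gamma$, both $y_j^+$ and $y_{j+1}^-$
are positively parallel to $w_j$ in $N/Z$. Thus the classes $Y_i$ and
the elements $w_j$ on the path of one run are all positively parallel
in $(N/Z)/J$. In $N/Z$ we have
\[
  y\prec y_j^+\sim w_j\sim y_{j+1}^-\prec y'
  \qquad(y\in I_j,\ y'\in I_{j+1}).
\]
Lemma~\ref{lem:order} shows that each run is linearly ordered by
$\prec$. In particular, it contains no parallel pair of $N/Z$.

It follows that $P\cup W'$ has no loops or parall pairs in $N/Z$. Let
$N'$ be a simplification of $N/Z$ that retains this set. The second
consequence gives $r_{N'}(P)\leq r_N(G)+m$. It also shows that a
subset of $P$ meeting $j$ runs has rank at least $j$, which proves
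(ii). Long pairs between $P$ and $W'$ remain independent, so they
remain long. Since $|W\setminus W'|\leq t\leq\delta|W|/16$, the set
$W'$ satisfies (iii).
\end{proof}

\section{Dense sets}\label{sec:dense}

We now show that a set which is both dense and spread gives the
desired bound on $d$.

\begin{prop}\label{prop:spread}
For every $\delta\in(0,1]$ there is a constant $K(\delta)$ with the
following property. If some simple minor of $M$ has a set that is
$\delta$-dense and $\delta$-spread, then $d\leq K(\delta)(\ell+r)$.
\end{prop}

\begin{proof}
All implied constants in this proof depend only on $\delta$. By (A1),
the given set has a subset $U$ in which every element forms long pairs
with at least $\delta^2d/2$ others. Let $N$ be the restriction of the
given minor to the closure of $U$, and put
\[
  \rho=r(N),\qquad s=d/\rho.
\]
Then $|U|=\Theta(d)$, the set $U$ is $O(s)$-sparse, and
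$|E(N)|\leq d\rho$. If $\rho$ is bounded, then
Lemma~\ref{lem:bounded-rank} gives $d=O(\ell)$. If $s$ is bounded,
then $d=O(r)$. We may therefore assume that $\rho$ and $s$ are
sufficiently large in terms of $\delta$.

Fix a triple system $\cT$ for $N$. For sets $A$, $B$, and $D$, write
$\cT(A,B,D)=\cT\cap(A\times B\times D)$. We will find a flat $G$ of
bounded rank such that many elements of $U$ lie in large parallel
classes of $N/G$. Then we will merge these classes.

\medskip\noindent\emph{Step 1: concentrating the first and third
entries.}
Apply Lemma~\ref{lem:correlation} with $S_1=U$, $S_2=E(N)$,
$\lambda_1=O(s)$, and $\lambda_2=d$. The set $\cT(U,U,E(N))$ has
$\Omega(d^2)$ triples $(x,y,z)$. Only $O(sd)=O(d^2/\rho)$ of them have
$x$ correlated with $y$. After exchanging the first two positions if
necessary, $\Omega(d^2)$ of them have $x$ correlated with $z$.

Apply part (iii) to these pairs $(x,z)$. We obtain $x_0\in U$ and sets
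$X\subseteq U$ and $Z\subseteq E(N)$ with
\[
  |X|=O(s),\qquad |Z|=O(d),\qquad |\cT(X,U,Z)|=\Omega(sd),
\]
such that every $z\in Z$ occurs in a triple $(x_0,y,z)$ with $y\in U$.
For a nonempty $Z'\subseteq Z$, the corresponding elements $y$ are
distinct and lie in $\cl_N(Z'\cup\{x_0\})$. Hence
$|Z'|\leq O(s)(r_N(Z')+1)$, and $Z$ is $O(s)$-sparse.

Delete from $X$ the elements that begin fewer than half the average
number of triples of $\cT(X,U,Z)$. There remain $\Omega(sd)$ triples,
and each element of $X$ now begins $\Omega(d)$ of them.

\medskip\noindent\emph{Step 2: finding the flat.}
Apply Lemma~\ref{lem:correlation} again, now with $S_1=U$, $S_2=Z$,
and $\lambda_1,\lambda_2=O(s)$. Only $O(s^2)=O(sd/\rho)$ triples of
$\cT(X,U,Z)$ have $x$ correlated with $y$ or with $z$. So $\Omega(sd)$
of them have $y$ correlated with $z$. Part (iii) gives sets
$A\subseteq U$ and $B\subseteq Z$ of size $O(s)$ with
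\[
  |\cT(X,A,B)|=\Omega(s^2).
\]
Apply Lemma~\ref{lem:small-flat} to $X\cup A\cup B$, taking $\lambda$
to be a sufficiently small constant multiple of $s$. We obtain a flat
$G$ of rank $O(1)$ that contains at least half of these triples. An
element of $X$ begins at most $|A|$ of them, so $|X\cap G|=\Omega(s)$.

\medskip\noindent\emph{Step 3: finding large parallel classes.}
By the last sentence of Step 1, $|\cT(X\cap G,U,Z)|=\Omega(sd)$. Since
$|U\cap G|=O(s)$, only $O(s^2)$ of these triples have $y\in G$.
Discard them. Next discard the triples whose third entry occurs as the
third entry of fewer than $\varepsilon s$ remaining triples. For a
sufficiently small constant $\varepsilon>0$, there remain
$\Omega(sd)$ triples.

In each remaining triple, $y$ and $z$ are parallel in $N/G$. Triples
with the same third entry have distinct second entries. So the
parallel class of $y$ in $N/G$ contains at least $\varepsilon s$
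elements of $U$. Call such a class \emph{large}.

An element $y$ is the second entry of at most $|X|=O(s)$ of our
triples. Thus $\Omega(d)$ elements of $U$ lie in large classes. Since
$U$ is $O(s)$-sparse, these elements have rank $\Omega(\rho)$ in $N$,
and therefore also in $N/G$.

\medskip\noindent\emph{Step 4: merging the classes.}
Put $\beta=\delta^3/2$, so that every element of $U$ forms long pairs
with at least $\beta|U|$ elements of $U$. Let
$t=\lfloor\eta\rho\rfloor$, where $\eta>0$ is a sufficiently small
constant. Choose $t$ large classes that are independent in $N/G$, and
let $Y_0$ be the set of elements of $U$ in them. Then
$|Y_0|\geq\varepsilon st$ and $r_N(G\cup Y_0)=t+O(1)$.

By (A2), at least $\beta|U|/2$ elements of $U$ each form long pairs
with at least $\beta|Y_0|/2$ elements of $Y_0$. These elements have
rank $\Omega(\rho)$, with an implied constant that does not depend on
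$\eta$. For small $\eta$ and large $\rho$, they therefore contain an
independent set $W$ of $N/(G\cup Y_0)$ with $|W|\geq 64t/\beta$.

By (A2) again, $W$ is a $(\beta/4)$-reservoir for a set
$Y\subseteq Y_0$ with
\[
  |Y|\geq\beta\varepsilon st/4\geq 64t/\beta,
\]
where the last inequality holds because $s$ is large. Apply
Lemma~\ref{lem:chain} with $\beta/4$ in place of $\delta$ and with
$m=1$. It gives a simple minor containing a set of rank $O(1)$ and
size $\Omega(st)=\Omega(d)$. By Lemma~\ref{lem:bounded-rank},
$d=O(\ell)$.
\end{proof}

A dense set need not have a dense spread subset. When it does not, it
contains a part of small rank that is joined by many long pairs to a
part of much larger rank.

\begin{lem}\label{lem:dichotomy}
Let $0<\delta\leq 1$ and $\Lambda\geq 1$, and suppose that
$d\geq 16/\delta^2$. Put
\[
  \gamma=\delta^5/1024,\qquad
  \delta'=\min\{\delta^4/256,\ \delta/(4\Lambda^2)\}.
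\]
For every $\delta$-dense set $U$ in a simple minor $N$ of $M$, one of
the following holds.
\begin{enumerate}
\item[(i)] Some subset of $U$ is $\delta'$-dense and $\delta'$-spread.
\item[(ii)] There are nonempty sets $A,B\subseteq U$ such that each
element of $B$ forms long pairs with at least $\gamma d$ elements of
$A$, and $|B\setminus H|\geq\gamma d$ for every flat $H$ of rank at
most $\Lambda r_N(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $m=\lfloor\delta^2d/16\rfloor$, so that $m\geq\delta^2d/32$. By
(A1), after passing to a subset of $U$, we may choose for each
$x\in U$ a set $U_x\subseteq U$ of exactly $8m$ elements that form
long pairs with $x$. For $i=1,2$, let $A_i$ be an $im$-element subset
of $U$ of least possible rank $k_i$. Put
\[
  \Gamma_i=\{(x,y):x\in A_i,\ y\in U_x\}.
\]

Suppose first that, for some $i$, every flat $H$ of rank at most
$\Lambda k_i$ has at least $2m^2$ pairs $(x,y)\in\Gamma_i$ with
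$y\notin H$. Put $A=A_i$. Let $B$ be the set of elements of $U$ that
form long pairs with at least $m^2/|U|$ elements of $A$, and note that
$m^2/|U|\geq\gamma d$. At most $m^2$ pairs of $\Gamma_i$ have
$y\notin B$. So every such flat $H$ satisfies
\[
  |B\setminus H|\geq m^2/|A|\geq m/2\geq\gamma d,
\]
and (ii) holds.

We may thus assume that, for each $i$, there is a flat $H_i$ of rank
at most $\Lambda k_i$ such that fewer than $2m^2$ pairs of $\Gamma_i$
have $y\notin H_i$. Since $|\Gamma_1|=8m^2$, some $x\in A_1$ has
$|U_x\cap H_1|\geq 6m$. Hence $k_2\leq\Lambda k_1$. The set
$U_1=A_2\cup(U\cap H_2)$ therefore has rank at most $2\Lambda^2k_1$.
It contains at least $14m^2$ pairs of $\Gamma_2$.

Apply Lemma~\ref{lem:sparse-quotient} to $U_1$ with
$\lambda=2|U|/k_1$. The resulting flat $G$ has rank less than $k_1$,
so $|U\cap G|<m$. At most $8m^2$ pairs of $\Gamma_2$ have $x\in G$,
and at most $2m^2$ have $y\in G$. Thus $U_2=U_1\setminus G$ contains
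at least $4m^2\geq\delta^4d^2/256$ ordered long pairs. It is also
$\lambda$-sparse, and
\[
  \lambda\leq\frac{2d}{\delta k_1}
  \leq\frac{4\Lambda^2d}{\delta\,r_N(U_2)}.
\]
So (i) holds.
\end{proof}

\section{Proof of the main bound}\label{sec:main-proof}

We apply Lemma~\ref{lem:dichotomy} twice. The first application
provides a reservoir. The second provides parallel classes, which we
merge into a spread set.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define absolute constants, in the order listed, by
\begin{align*}
  \delta_0&=10^{-3}, &
  \gamma_0&=\delta_0^5/1024, &
  \delta_1&=\gamma_0^2\delta_0/2,\\
  \delta_2&=\delta_1^4/16, &
  \gamma_2&=\delta_2^5/1024, &
  q&=\lceil 2/\gamma_2\rceil,\\
  \delta_3&=\delta_2^2\gamma_2/(300q), &
  \Lambda_0&=1+64/\delta_3^3.
\end{align*}
Let $d$ be as in \eqref{eq:density}. Since $|E(M)|\leq dr$, it is
enough to prove that $d\leq K(\ell+r)$. Suppose instead that
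$d>K(\ell+r)$, where $K$ is sufficiently large in terms of the
constants above. The lower bounds on $d$ in
Lemmas~\ref{lem:densify} and~\ref{lem:dichotomy} then hold in each
application below. By Proposition~\ref{prop:spread}, outcome (i) of
Lemma~\ref{lem:dichotomy} does not occur in either application.

\medskip\noindent\emph{Step 1: a dense set.}
Choose a simple minor $N_0$ with $|E(N_0)|=d\,r(N_0)$. For every
element $e$, the definition of $d$ gives
$|E(\si(N_0/e))|\leq d(r(N_0)-1)$. By \eqref{eq:loss},
\[
  \sum_{\substack{L\in\cL(N_0)\\e\in L}}(|L|-2)\geq d-1.
\]
As $d>1$, the sum has at least one term. Replacing $|L|-2$ by $|L|-1$
and summing over $e$, we obtain
\[
  \sum_{L\in\cL(N_0)}|L|(|L|-1)\geq d|E(N_0)|.
\]
By Proposition~\ref{prop:long-lines}, $N_0$ has a $\delta_0$-dense
set.

\medskip\noindent\emph{Step 2: a dense set with a reservoir.}
Apply Lemma~\ref{lem:dichotomy} to this set with $\delta=\delta_0$ and
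$\Lambda=\Lambda_0$. Let $A_0$ and $B_0$ be the sets in outcome (ii).
Then
\[
  \gamma_0d\leq|A_0|\leq d/\delta_0,\qquad
  r_{N_0}(A_0\cup B_0)>\Lambda_0r_{N_0}(A_0).
\]
So $B_0$ contains an independent set $W_0$ of $N_0/A_0$ with
$|W_0|\geq 64r_{N_0}(A_0)/\delta_3^3$.

Each element of $W_0$ forms long pairs with at least
$\gamma_0\delta_0|A_0|$ elements of $A_0$. By (A2), $W_0$ is a
$\delta_1$-reservoir for a set $X\subseteq A_0$ with
$|X|\geq\delta_1d$. Lemma~\ref{lem:densify} now gives a simple minor
$N_1$ in which $X$ is $\delta_2$-dense and has a $\delta_2$-reservoir
$W_1$ with
\begin{equation}\label{eq:reservoir-size}
  |W_1|\geq 32r_{N_1}(X)/\delta_3^3.
\end{equation}

\medskip\noindent\emph{Step 3: independent parallel classes.}
Apply Lemma~\ref{lem:dichotomy} to $X$ in $N_1$ with $\delta=\delta_2$
and $\Lambda=q+1$. Let $A,B\subseteq X$ be the sets in outcome (ii),
and put $G=\cl_{N_1}(A)$ and $k=r_{N_1}(A)$. List the parallel classes
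of $(N_1/G)|(B\setminus G)$ as $B_1,B_2,\ldots$ in nonincreasing order
of size. Put $B_j=\varnothing$ beyond the end of the list. The set
$G\cup B_1\cup\cdots\cup B_{qk-1}$ has rank at most $(q+1)k$, so
\begin{equation}\label{eq:tail}
  \sum_{j\geq qk}|B_j|\geq\gamma_2d.
\end{equation}

An element $y\in B\setminus G$ lies on at least $\gamma_2d$ distinct
long lines that meet $A$. Each of them has a third element, which is
parallel to $y$ in $N_1/G$. The parallel class of $y$ in $N_1/G$
therefore has at least $\gamma_2d$ elements. Since $E(N_1)$ is
$d$-sparse, any $j$ nonempty members of the list whose union has rank
$i$ in $N_1/G$ satisfy
\[
  j\gamma_2\leq i+k.
\]
In particular, if $i\geq k$ and $B_{qi}\ne\varnothing$, then
$B_1\cup\cdots\cup B_{qi}$ has rank at least $i$ in $N_1/G$.

Scan the list in order, selecting each class that increases the rank
in $N_1/G$. Let $Y_1,Y_2,\ldots$ be the selected classes, and let $Y$
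be the union of those with index at least $k$. We have just shown that
$Y_i$ exists and satisfies $|Y_i|\geq|B_{qi}|$ whenever $i\geq k$ and
$B_{qi}\ne\varnothing$. By \eqref{eq:tail},
\[
  |Y|\geq\sum_{i\geq k}|B_{qi}|
  \geq\frac1q\sum_{j\geq qk}|B_j|\geq\frac{\gamma_2d}{q}.
\]
The sizes $|Y_i|$ are nonincreasing, so $|Y_i|\leq|X|/k$ for
$i\geq k$.

\medskip\noindent\emph{Step 4: a dense spread set.}
The number $t$ of classes in $Y$ is at most $r_{N_1}(X)\leq r$. Thus
$|W_1|\geq 16t/\delta_2$ by \eqref{eq:reservoir-size}, and
$|Y|\geq 16t/\delta_2$ because $d>Kr$. Also, $W_1$ is independent in
$N_1/(G\cup Y)$, since $G\cup Y\subseteq\cl_{N_1}(X)$.

Apply Lemma~\ref{lem:chain} with $\delta=\delta_2$ and $m=k$. We
obtain a simple minor $N_2$ and a $(2|X|/k)$-sparse set $P$ with
\[
  \delta_3d\leq|P|\leq d/\delta_2,\qquad r_{N_2}(P)\leq 2k.
\]
Since $2|X|/k\leq 4d/(\delta_2r_{N_2}(P))$, the set $P$ is
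$\delta_3$-spread. It also has a $\delta_3$-reservoir of size at least
\[
  |W_1|/2\geq 16k/\delta_3^3\geq 8r_{N_2}(P)/\delta_3^3.
\]

By Lemma~\ref{lem:densify}, $P$ is $(\delta_3^4/16)$-dense in a simple
minor of $N_2$ that has the same restriction to $P$. There $P$ is
still $\delta_3$-spread. Proposition~\ref{prop:spread} gives
$d\leq K(\delta_3^4/16)(\ell+r)$, contrary to the choice of $K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:arrangements}]
Let $M$ be the matroid of the arrangement, and let $\ell+1$ be the
largest number of vertices on a one-dimensional intersection. By (O5),
$\ell+1$ is the largest size of $\si(M/F)$ over the flats $F$ of rank
$r-2$. Hence $\ell\geq 1$ and $M$ has no $U_{2,\ell+2}$-minor.
Theorem~\ref{thm:main} gives $\ell\geq n/(Kr)-r$.
\end{proof}

\end{document}
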